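\documentclass[a4paper,12pt]{article}

\usepackage{geometry}
\usepackage{indentfirst}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers,sort&compress]{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{The}{Theorem}
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Cla}{Claim}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}

\title{Perfect matchings in planar graphs:\protect\\
the bound $2^{n/4}$ for minimum degree five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write $\Phi(G)$ for the number of perfect matchings of $G$.
Dai recently proved that $\Phi(G)\ge2^{(n+20)/22}$ for matchable planar
3-connected graphs of order $n$ and minimum degree five.
We prove that every matchable planar graph of order $n$ satisfies
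$\Phi(G)\ge2^{(n-2D+14)/4}$, where $D=\sum_v\max\{0,5-d(v)\}$.
No connectivity is assumed. The bound is sharp up to a constant factor
for every limiting ratio $D/n$ between $1/4$ and $1/2$.
For minimum degree five it gives $\Phi(G)\ge2^{(n+14)/4}$, and we construct
triangulations of minimum degree five with $O(10^{n/12})$ perfect matchings.
The best exponential base therefore lies between $1.189$ and $1.212$;
the previous lower bound was $1.032$.
We also construct, for every even $n\ge74$, a planar 3-connected graph of
order $n$ and girth five with exactly $54432$ perfect matchings.
\end{abstract}

\section{Introduction}

Graphs are finite and simple unless they are called multigraphs, and
multigraphs have no loops. Undefined terms are those of
\cite{Bondy2008,Lovasz1986}.
We write $\Phi(G)$ for the number of perfect matchings of $G$, where
parallel edges count as different edges.
We call $G$ \emph{matchable} if $\Phi(G)>0$, and we call an edge
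\emph{inadmissible} if no perfect matching uses it.
For a subgraph $K$ of $G$, we abbreviate $G-V(K)$ to $G-K$, and $N(K)$ is the
set of vertices outside $K$ with a neighbor in $K$.
Put $x^+=\max\{x,0\}$. The \emph{deficit} of a graph $G$ is
\[
D(G)=\sum_{v\in V(G)}(5-d(v))^+ .
\]
Thus $D(G)=0$ exactly when the minimum degree $\delta(G)$ is at least five.

Cubic bridgeless graphs have exponentially many perfect matchings.
This is due to Chudnovsky and Seymour~\cite{Chudnovsky2012} for planar graphs
and to Esperet et al.~\cite{Esperet2011} in general.
Goedgebeur, Jooken, Van den Eede and Zamfirescu~\cite{Goedgebeur2026} show
that the number can stay bounded once regularity is dropped.
They find arbitrarily large planar 3-connected graphs with $12$ perfect
matchings, a constant that Chen, Dai and Lu~\cite{Chen2026} prove optimal,
and arbitrarily large triangulations of minimum degree four with $768$.
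They also observe that 5-connected triangulations have exponentially many
perfect matchings, and they ask what happens for minimum degree five and for
girth five.
Dai~\cite{Dai2026} answers both questions. For minimum degree five, the answer
is that every matchable planar 3-connected graph $G$ of order $n$ with
$\delta(G)\ge5$ satisfies $\Phi(G)\ge2^{\lceil(n+20)/22\rceil}$.

Our main result improves the exponent and removes the hypotheses on both
connectivity and degree.

\begin{The}\label{thm:main}
Every matchable planar graph $G$ of order $n\ge2$ satisfies
\[
\Phi(G)\ge2^{(n-2D(G)+14)/4}.
\]
\end{The}

\begin{Cor}\label{cor:five}
Every matchable planar graph $G$ of order $n$ with $\delta(G)\ge5$ satisfies
$\Phi(G)\ge2^{(n+14)/4}$.
\end{Cor}

The icosahedron has $125<2^7$ perfect matchings, so $14$ cannot be replaced
by $16$. The following family tests the exponent.

\begin{The}\label{thm:sharp}
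There is a positive integer $C$ with the following property.
For all nonnegative integers $a,b,c$, not all zero, some planar triangulation
$G$ of order $58+4a+8b+12c$ has $\delta(G)\ge4$, $D(G)=2a+2b$ and
$\Phi(G)=C\,2^b10^c$.
\end{The}

For $c=0$ these graphs have $\Phi(G)=C\,2^{(n-2D(G)-58)/4}$.
Hence Theorem~\ref{thm:main} is sharp up to a constant factor, even for
triangulations, for every limiting value of $D(G)/n$ in $[1/4,1/2]$.
In particular, $1/2$ is the exact threshold for the proportion of vertices of
degree four: a matchable planar graph with $\delta(G)\ge4$ has exponentially
many perfect matchings if this proportion is bounded away from $1/2$ from
below, and it need not if the proportion tends to $1/2$.

For $a=b=0$ we obtain triangulations of minimum degree five with
$O(10^{n/12})$ perfect matchings. So the best base in
Corollary~\ref{cor:five}, with or without 3-connectivity, lies between
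$2^{1/4}=1.189\ldots$ and $10^{1/12}=1.211\ldots$.
We do not determine it exactly.

For girth five, Dai~\cite{Dai2026} constructs planar 3-connected graphs of
every even order $n\ge196$ with a constant number of perfect matchings.
The constant of that construction evaluates to
$2209\cdot12^8>9\cdot10^{11}$. We lower both numbers, without claiming that
the new ones are optimal.

\begin{The}\label{thm:girth}
For every even $n\ge74$, some planar 3-connected graph of order $n$ and girth
five has exactly $54432$ perfect matchings.
\end{The}

We prove Theorem~\ref{thm:main} by induction on plane multigraphs in which
some faces are marked as holes. Distinguished faces of this kind are used
in~\cite{Dai2026} to bound the order of a subgraph with a unique perfect
matching. We instead count all perfect matchings against a potential, in the
spirit of Voorhoeve's induction~\cite{Voorhoeve1979} and of the measure and
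conquer method~\cite{Fomin2009}. A smallest counterexample has no cut vertex
and no barrier with two or more vertices. Its vertices then fall into four
types, and Euler's formula leaves a few families that can be counted directly.
Both constructions attach a large even subgraph to a barrier of a fixed graph,
as is done in~\cite{Goedgebeur2026,Dai2026}.

Theorem~\ref{thm:main} and Corollary~\ref{cor:five} are proved in
Section~\ref{sec:five}, Theorem~\ref{thm:sharp} in Section~\ref{sec:sharp},
and Theorem~\ref{thm:girth} in Section~\ref{sec:girth}.
We use the well-known facts that the icosahedron has $125$ perfect matchings
and the dodecahedron has $36$. By edge-transitivity, each of their edges lies
in $25$ and $12$ perfect matchings, respectively.

\section{Planar graphs of minimum degree five}\label{sec:five}

\subsection{Barriers}

Let $G$ be a matchable multigraph. A nonempty set $S\subseteq V(G)$ is a
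\emph{barrier} if $G-S$ has exactly $|S|$ components of odd order.
Every perfect matching then matches the vertices of $S$ into distinct odd
components. So edges inside $S$, and edges from $S$ to even components, are
inadmissible.
We call $G$ \emph{bicritical} if $G-x-y$ is matchable for all distinct $x,y$.
A multigraph $K$ is \emph{factor-critical} if $K-x$ is matchable for every
vertex $x$.

\begin{Lem}[see \cite{Lovasz1986}]\label{lem:LP}
A matchable multigraph that is not bicritical has a barrier with at least two
vertices. If $S$ is an inclusion-maximal barrier of a matchable multigraph
$G$, then every component of $G-S$ is factor-critical.
\end{Lem}

\begin{Lem}\label{lem:component}
Let $G$ be a 2-connected matchable planar multigraph that is not bicritical.
Then there are a barrier $S$ and a factor-critical component $K$ of $G-S$ such
that $|N(K)|\in\{2,3\}$ and $G-K-s$ is connected and matchable for every
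$s\in N(K)$.
\end{Lem}

\begin{proof}
Take a maximal barrier $S$ with $|S|\ge2$. For a family $\mathcal K$ of
components of $G-S$, let $N(\mathcal K)$ be the union of their neighborhoods,
and call $|N(\mathcal K)|-|\mathcal K|$ its \emph{surplus}.
Surpluses are nonnegative, and the family of all components has surplus zero.
Let $\mathcal K_0$ be a minimal nonempty family of surplus zero.
Every component has at least two neighbors, so $|\mathcal K_0|\ge2$.

Let $K\in\mathcal K_0$ and $s\in N(K)$. By minimality and Hall's theorem, the
other members of $\mathcal K_0$ can be assigned distinct neighbors in
$N(\mathcal K_0)\setminus\{s\}$. A perfect matching of $G$ assigns distinct
neighbors outside $N(\mathcal K_0)$ to the components outside $\mathcal K_0$.
All components are factor-critical, so $G-K-s$ is matchable.

Removing one member from $\mathcal K_0$ leaves a family of surplus one.
Let $\mathcal K_1\subset\mathcal K_0$ be a minimal nonempty family of surplus
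one, and put $j=|\mathcal K_1|$. Its nonempty proper subfamilies have surplus
at least two. The adjacencies between $\mathcal K_1$ and $N(\mathcal K_1)$
form a simple planar bipartite graph on $2j+1$ vertices, which has at most
$4j-2$ edges. Hence some $K\in\mathcal K_1$ has at most three neighbors.

Suppose that $G-K-s$ is disconnected for some $s\in N(K)$.
Since $G-s$ is connected, each component of $G-K-s$ contains a neighbor of
$K$, so there are exactly two components. They split
$\mathcal K_1\setminus\{K\}$ into $\mathcal K',\mathcal K''$ and split
$N(\mathcal K_1)\setminus\{s\}$ into nonempty sets $S',S''$, with
$N(\mathcal K')\subseteq S'\cup\{s\}$ and
$N(\mathcal K'')\subseteq S''\cup\{s\}$.
Then $|S'|\ge|\mathcal K'|+1$, whether or not $\mathcal K'$ is empty, and
likewise $|S''|\ge|\mathcal K''|+1$. Adding gives $j\ge j+1$, a contradiction.
\end{proof}

\subsection{Marked graphs}

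A \emph{digon} is a face bounded by two parallel edges.
A \emph{marked graph} is a connected plane multigraph with at least two
vertices, together with a set of faces, called \emph{holes}, that contains all
digons. A vertex $v$ has $d(v)$ \emph{corners}, one between each pair of
cyclically consecutive edges. Let $c(v)$ be the number of corners of $v$ that
lie in holes, and let $h(G)$ be the number of holes. Put
\begin{gather*}
w(v)=d(v)+c(v),\qquad \eps(v)=(5-w(v))^+,\\
\rho(G)=2h(G)+\sum_{v\in V(G)}\eps(v),\qquad
\mu(G)=\frac{|V(G)|}{2}+7-\rho(G).
\end{gather*}
We prove the following stronger form of Theorem~\ref{thm:main}.

\begin{Pro}\label{pro:marked}
Every matchable marked graph $G$ satisfies $\Phi(G)\ge2^{\mu(G)/2}$.
\end{Pro}

Suppose that $G[A]$ and $G-A$ are both nonempty and connected.
The edges between them form a \emph{bond}, which is a cycle of the dual graph.
Thus these edges have a cyclic order in which consecutive edges share a face.
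The shared faces are distinct, and no other face meets an edge of the bond.

If moreover $|A|\ge2$, let $G\langle A\rangle$ be the following marking of
$G[A]$. The face containing $G-A$ is a hole, called the \emph{new hole}.
The other faces are faces of $G$ and keep their status.
Consider a corner at a vertex of $A$, and suppose that $j\in\{0,1,2\}$ of its
two edges leave $A$. Its \emph{loss} is $j$ if it lies in a hole of $G$, and
$(j-1)^+$ otherwise.

\begin{Lem}\label{lem:loss}
In passing from $G$ to $G\langle A\rangle$, the value $w(v)$ of a vertex
$v\in A$ decreases by at most the total loss of its corners.
Hence $\eps(v)$ increases by at most this amount.
\end{Lem}

\begin{proof}
Some edge at $v$ stays in $A$. Consider a maximal run of $r$ consecutive edges
at $v$ that leave $A$. It touches $r+1$ corners, of which $b$, say, lie in
holes. These corners merge into one corner of the new hole.
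So $w(v)$ drops by $r+b-1$, which is their total loss.
Any other corner that was in a hole remains in a hole.
\end{proof}

\subsection{Reduction to a bicritical graph}

From now until the proof of Proposition~\ref{pro:marked} is complete, $G$ is a
counterexample to it with the fewest vertices, $n=|V(G)|$ and $\mu=\mu(G)$.
Suppose that $\Phi(G)\ge\sum_{i=1}^k2^{(\mu-\kappa_i)/2}$.
Since $\Phi(G)<2^{\mu/2}$, the inequality of arithmetic and geometric means
gives
\begin{equation}\label{eq:mean}
\kappa_1+\dots+\kappa_k>2k\log_2k .
\end{equation}

\begin{Lem}\label{lem:two-connected}
We have $n\ge4$, and $G$ is 2-connected.
\end{Lem}

\begin{proof}
Suppose that $n=2$ and $G$ has $m$ edges. Then $\mu=0$ for $m=1$, $\mu=2$ for
$m=2$, and $\mu\le8-2m\le2$ for $m\ge3$. None of these is a counterexample.

Suppose that $s$ is a cut vertex. Edges to two different components of $G-s$
cannot alternate around $s$. So at least two components have their edges to
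$s$ consecutive around $s$. Only one component is odd, so we can choose an
even component $J$ with this property. Then $\Phi(G)=\Phi(J)\Phi(G-J)$.
Let $e_1,\dots,e_r$ be the edges from $s$ to $J$, in order.
For $1\le i<r$, let $f_i$ be the face between $e_i$ and $e_{i+1}$, and let
$f_0$ be the face between $e_r$ and $e_1$.
Put $G_1=G\langle V(J)\rangle$ and $G_2=G-J$.
Let $f$ be the face of $G_2$ containing $J$. Make $f$ a hole if and only if
$f_0$ is a hole or $f$ is a digon, and let the other faces keep their status.

We compare $\rho(G_1)+\rho(G_2)$ with $\rho(G)$. The new hole of $G_1$ adds
$2$. If $f_i$ is a hole, its corners in $J$ have total loss $2$, which is
cancelled by the disappearance of the hole $f_i$.
If $f_i$ is not a hole, these corners have total loss at most $1$, and the
loss is $0$ for $i\ge1$ because $f_i$ is not a digon.
In $G_2$, only $w(s)$ can decrease.
It remains to add three terms: $1$ if $f_0$ is not a hole, $2$ if $f$ is a
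hole, and the value of $\eps(s)$ in $G_2$.
Their sum is at most $0+2+3$ if $f_0$ is a hole, and at most $1+0+4$ if $f$ is
not a hole. In the remaining case $f$ is a digon, so $s$ has degree at least
two in $G_2$ and the sum is at most $1+2+2$.

Hence $\rho(G_1)+\rho(G_2)\le\rho(G)+7$, that is, $\mu(G_1)+\mu(G_2)\ge\mu$.
By minimality $\Phi(G)\ge2^{\mu/2}$, a contradiction.
\end{proof}

In particular, every face of $G$ is bounded by a cycle.

\begin{Lem}\label{lem:bicritical}
The multigraph $G$ is bicritical.
\end{Lem}

\begin{proof}
Suppose not. Take $S$ and $K$ from Lemma~\ref{lem:component}, and write
$N(K)=\{s_1,\dots,s_k\}$ with $k\in\{2,3\}$.
Put $A_i=V(K)\cup\{s_i\}$ and $B_i=V(G)\setminus A_i$.
Both sets induce connected matchable multigraphs, and since $S$ is a barrier,
\begin{equation}\label{eq:split}
\Phi(G)=\sum_{i=1}^k\Phi(G[A_i])\,\Phi(G[B_i]).
\end{equation}
For $j\ne i$, a perfect matching counted by the $i$th term matches $s_j$ to a
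vertex outside $V(K)\cup S$. So every $s_j$ has such a neighbor.
It follows that $G-K$ is connected, and no $s_j$ is a cut vertex of $G-K$.
Therefore $s_j$ occurs only once on the boundary walk of the face of $G-K$
containing $K$. Hence, in the bond between $K$ and $G-K$, the edges at $s_j$
are consecutive.

Call a face between two consecutive bond edges at $s_j$ a \emph{fan face} of
$s_j$. Its boundary consists of $s_j$ and a path of $K$.
Call the other $k$ faces of the bond \emph{sectors}. The boundary of a sector
meets $G-K$ in a path between two vertices of $N(K)$.
If $k=3$ and $\{i,j,l\}=\{1,2,3\}$, then the sector between $s_j$ and $s_l$
avoids $s_i$, because it already has two edges in the bond between $A_i$ and
$B_i$. We call it the sector \emph{opposite} $s_i$, and we put $h_i=1$ if it
is a hole and $h_i=0$ otherwise.

Suppose that a sector is not a hole and that its path in $G-K$ has length at
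least two. Join the ends of this path by an edge inside the sector, and make
neither new face a hole. The edge lies inside $S$, so it is inadmissible.
It creates no digon, does not decrease $\mu$, and preserves the properties of
$S$ and $K$. We may therefore assume that every sector is a hole or meets
$G-K$ in a single edge.

Let $\alpha_j\ge1$ be the number of edges from $s_j$ to $K$ plus the number of
fan faces of $s_j$ that are holes. Put $\beta_j=w(s_j)-\alpha_j$.
Each of the two sectors at $s_j$ contributes to $\beta_j$ a corner in a hole
or an edge inside $S$, and $s_j$ also has a neighbor outside $V(K)\cup S$.
So $\beta_j\ge3$. Consequently
\begin{equation}\label{eq:eps}
\eps(s_j)=1\ \text{ if }(\alpha_j,\beta_j)=(1,3),\qquad
\eps(s_j)=0\ \text{ otherwise}.
\end{equation}
Below, $\eps(s_j)$ always denotes the value in $G$.

Fix $i$, and put $G_i=G\langle A_i\rangle$ and $G_i'=G\langle B_i\rangle$.
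If $k=3$, also add to $G_i'$ an edge $s_js_l$ across its new hole, and make
both resulting faces holes. This increases $w(s_j)$ and $w(s_l)$ by $2$.
It does not change $\Phi(G_i')$, since $S\setminus\{s_i\}$ is a barrier of
$G_i'$. Put
\[
\kappa_i=\mu-\mu(G_i)-\mu(G_i')=\rho(G_i)+\rho(G_i')-\rho(G)-7 .
\]
We estimate $\kappa_i$ using Lemma~\ref{lem:loss}.
\begin{enumerate}
\item The new holes add $4$ to $\rho$ if $k=2$, and $6$ if $k=3$.
\item In $G_i$ we have $w(s_i)=\alpha_i+1$.
\item Let $j\ne i$. The corners of $s_j$ in its fan faces have total loss
$\alpha_j-1$. At $s_j$ we also count a loss of $1$ for each sector between
$s_i$ and $s_j$, and a loss of $h_i$ for the sector opposite $s_i$ if $k=3$.
After these losses and the added edge, $w(s_j)$ is $\beta_j-1$ if $k=2$, and
$\beta_j-h_i+2$ if $k=3$.
\item We group by faces all losses at vertices other than $s_i$ that were not
counted in item~3. Only faces meeting both $A_i$ and $B_i$ matter.
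If such a face is a hole, its remaining loss is $2$. Both units lie in $K$ for
a fan face or the sector opposite $s_i$; both lie in $B_i$ for a face avoiding
$K$; and one lies on each side for a sector through $s_i$.
This loss is cancelled by the disappearance of the hole.
If the face is not a hole, then it is not a digon, and so it has no remaining
loss. The only exception is the sector opposite $s_i$, which may have loss $1$
in $K$. So these faces add nothing if $k=2$, and at most $1-h_i$ if $k=3$.
\end{enumerate}

If $k=2$ and $\{i,j\}=\{1,2\}$, we obtain
\[
\kappa_i\le-3+(4-\alpha_i)^++(6-\beta_j)^+-\eps(s_1)-\eps(s_2).
\]
By \eqref{eq:eps}, $(4-\alpha_j)^++(6-\beta_j)^+-2\eps(s_j)\le5$ for each $j$.
Hence $\kappa_1+\kappa_2\le4$.

If $k=3$, put $g_j=1$ if $\beta_j=3$ and $g_j=0$ otherwise, so that
$(3+h_i-\beta_j)^+=h_ig_j$. We obtain
\[
\kappa_i\le(4-\alpha_i)^++h_i(g_j+g_l-1)-\eps(s_1)-\eps(s_2)-\eps(s_3).
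\]
Since $h_i(g_j+g_l-1)\le(g_j+g_l)/2$, it follows from \eqref{eq:eps} that
\[
\kappa_1+\kappa_2+\kappa_3\le
\sum_{j=1}^3\bigl((4-\alpha_j)^++g_j-3\eps(s_j)\bigr)\le9<6\log_23 .
\]
By \eqref{eq:split} and minimality, $\Phi(G)\ge\sum_i2^{(\mu-\kappa_i)/2}$.
So both cases contradict \eqref{eq:mean}.
\end{proof}

\subsection{The local structure}

Call a triangular face that is not a hole a \emph{cell}. Let $t(u)$ and $t(e)$
be the numbers of cells incident with a vertex $u$ and with an edge $e$.

\begin{Lem}\label{lem:types}
The multigraph $G$ is simple, and every vertex $u$ satisfies
\[
(d(u),c(u),t(u))\in\{(3,2,1),\ (3,1,2),\ (4,1,3),\ (5,0,5)\}.
\]
Call $t(u)$ the \emph{type} of $u$. No two vertices of type $2$ are adjacent
or have a common neighbor. If $t(uv)=2$, then $G-u-v$ is connected.
\end{Lem}

\begin{proof}
For an edge $e=uv$, put $\tau(e)=t(e)$ if no edge is parallel to $e$ and
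$G-u-v$ is connected, and put $\tau(e)=0$ otherwise.

\begin{Cla}\label{cla:edge}
We have $\Phi(G-u-v)\ge2^{(\mu-\kappa(e))/2}$, where
$\kappa(e)=3+\tau(e)-\eps(u)-\eps(v)$.
\end{Cla}

Let $J_1,\dots,J_m$ be the components of $G-u-v$. By
Lemmas~\ref{lem:two-connected} and~\ref{lem:bicritical}, each is matchable and
is adjacent to both $u$ and $v$. Mark it as $G\langle V(J_i)\rangle$.
For a face $f$ containing $u$ or $v$, let $\nu(f)$ be the total loss of its
corners outside $\{u,v\}$, reduced by $2$ if $f$ is a hole.
There are $m$ new holes, so Lemma~\ref{lem:loss} gives
\[
\mu-\sum_{i=1}^m\mu(J_i)\le8-5m+\sum_f\nu(f)-\eps(u)-\eps(v).
\]
If $f$ contains just one of $u,v$, then $\nu(f)=0$. Otherwise its boundary
consists of two $u$--$v$ paths, and $\nu(f)$ is at most the number of these
paths that are not single edges. In the bond between $J_i$ and $G-J_i$, the
edges at $u$ are consecutive and so are the edges at $v$.
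Thus each $J_i$ supplies exactly two such paths, and $\sum_f\nu(f)\le2m$.
For $m\ge2$ we get $8-5m+\sum_f\nu(f)\le2$.

For $m=1$, two faces are bounded by an edge $uv$ and a path through $J_1$.
Such a face has $\nu=1$ if it is a cell and $\nu=0$ otherwise.
Any other face containing $u$ and $v$ is a digon and has $\nu=-2$.
Hence $\sum_f\nu(f)\le\tau(e)$. The claim now follows by minimality.

\medskip
Fix a vertex $u$, and write $d,c,t$ for $d(u),c(u),t(u)$. Since $G$ is
bicritical and $n\ge4$, the vertex $u$ has at least three distinct neighbors.
We have $\Phi(G)=\sum_{e=uv}\Phi(G-u-v)$ and $\sum_{e\ni u}t(e)=2t$.
So Claim~\ref{cla:edge} and \eqref{eq:mean} give
\begin{equation}\label{eq:vertex}
3d+2t-d\,\eps(u)-\sigma(u)>2d\log_2d,
\end{equation}
where $\sigma(u)=\sum_{e=uv}\bigl(t(e)-\tau(e)+\eps(v)\bigr)\ge0$.
The left side is at most $5d$, so $d\le5$. It is an integer, so for $d=3,4,5$
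it is at least $10,17,24$, respectively.
Using $t\le d-c$ and $\eps(u)=(5-d-c)^+$, we find that only the four listed
triples are possible. For these, $3d+2t-d\,\eps(u)$ equals $11,10,18,25$, in
the order listed. Hence $\sigma(u)\le1$, and $\sigma(u)=0$ if $u$ has
type $2$.

A vertex of degree three has three distinct neighbors. At a vertex of type $3$
or $5$ every edge lies on a cell, so two parallel edges would give
$\sigma(u)\ge2$. Thus $G$ is simple. The remaining statements follow from the
bounds on $\sigma$, since a vertex $v$ of type $2$ has $\eps(v)=1$.
\end{proof}

A \emph{disc} is a simple plane graph bounded by a cycle, in which all inner
faces are triangles, all inner vertices have degree five, and all boundary
vertices have degree at most four. An \emph{ear} is a vertex of degree two.
To \emph{add an ear} on a boundary edge is to join a new vertex to its two
ends. We need the following discs.
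\begin{itemize}
\item The \emph{strip} $P_m^2$, for $m\ge3$, has vertices $v_1,\dots,v_m$,
with $v_iv_j$ an edge when $1\le|i-j|\le2$.
\item The disc $T$ is a triangle with an ear added on each edge.
\item The disc $R_8$ is a wheel with five spokes, with ears added on two
disjoint rim edges.
\item The disc $R_{10}$ consists of a hexagon $x_1\cdots x_6$, two adjacent
inner vertices joined to $x_1,x_2,x_3,x_4$ and to $x_4,x_5,x_6,x_1$,
respectively, and ears added on $x_2x_3$ and $x_5x_6$.
\end{itemize}
Clearly $\Phi(T)=2$. Also $\Phi(P_{2k}^2)=F_{k+1}$, where $F_1=F_2=1$ and
$F_{k+1}=F_k+F_{k-1}$. Matching the two ears in the four possible ways gives
$\Phi(R_8)=2+1+1+1=5$ and $\Phi(R_{10})=3+3+2+2=10$.
Deleting both ears from $R_8$ leaves a wheel, with $5$ perfect matchings.
Deleting both ears from $R_{10}$ leaves a graph with $10$ perfect matchings,
two that join the inner vertices to each other and eight that do not.

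\begin{Lem}\label{lem:discs}
A disc $P$ with at least two ears is a strip, $T$, $R_8$ or $R_{10}$.
\end{Lem}

\begin{proof}
We first show by induction that if an ear $v_1$ of any disc has a neighbor
$v_2$ of degree at most three, then the disc is a strip beginning with
$v_1,v_2$. This is clear for a triangle. Otherwise, let $v_3$ be the other
neighbor of $v_1$. Deleting $v_1$ leaves a disc in which $v_2$ is an ear and
$v_3$ has degree at most three, and induction applies.

We may therefore take an ear $u$ of $P$ whose neighbors $x,y$ have degree
four. Besides $uxy$, the inner faces at $x$ and $y$ are $xyz$, $xzp$ and
$yzq$, say, and $xp,yq$ are boundary edges. If $z$ is a boundary vertex, it
lies on no further inner face, and $P=T$.

Otherwise $z$ lies on two more faces $zpr$ and $zqr$. Since $P$ has a second
ear, we may assume that $pr$ lies on another inner face $prs$. Then $p$ lies
on three inner faces, so $ps$ is a boundary edge.
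If $qr$ is a boundary edge, then so is $rs$, and $P=R_8$.
If not, there is an inner face $qrs'$, and $qs'$ is a boundary edge.
Now $r$ lies on four inner faces, so it is an inner vertex and $rss'$ is its
fifth face. Since $P$ has a second ear, $ss'$ lies on another inner face.
The other two edges of that face are boundary edges, and $P=R_{10}$.

In each case we have listed all inner faces at every vertex encountered.
So the named disc is a covering space of $P$. Since $P$ is simply connected,
the named vertices are distinct.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:five}}

\begin{proof}[Proof of Proposition~\ref{pro:marked}]
By Lemma~\ref{lem:types}, every face of $G$ is a cell or a hole.
Let $n_i$ be the number of vertices of type $i$, and put $h=h(G)$. Then
\[
\mu=n/2+7-2h-n_2 .
\]
Call an edge a \emph{link} if it lies on no cell. The links form a perfect
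matching of the vertices of type $1$. Call the components left after deleting
the links \emph{patches}. The cells at each vertex are consecutive, so the
cells of a patch $P$ form a connected surface in the sphere.
Its Euler characteristic $\chi(P)$ satisfies
\begin{equation}\label{eq:euler}
6\chi(P)=\sum_{v\in V(P)}\bigl(6-3d_P(v)+2t(v)\bigr)=2n_1(P)+n_2(P)+n_5(P),
\end{equation}
where $n_i(P)$ counts the vertices of type $i$ in $P$.
We show that $\Phi(G)\ge2^{\mu/2}$ in every case, which is a contradiction.

\paragraph{Case 1: there are no links.}
Then $G$ is a single patch, and \eqref{eq:euler} gives $n_2+n_5=12-6h$.
So $h\le2$.

If $h=0$, then $G$ is a 5-regular triangulation, that is, the icosahedron.
Here $\mu=13$ and $\Phi(G)=125>2^{13/2}$.

If $h=2$, then every vertex has type $3$. Call an edge \emph{inner} if it lies
on two cells. Each vertex meets two inner edges, and they bound its middle
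cell. No cell has two edges on holes, as there is no vertex of type $1$.
No cell has three inner edges, since an adjacent cell would then have two
edges on holes. So every cell is the middle cell of exactly one vertex.
Along a cycle $v_1v_2\cdots$ of inner edges, the neighbors of $v_i$ are
therefore $v_{i\pm1}$ and $v_{i\pm2}$.
Thus $G$ is the square of a cycle of length $n=2k\ge6$, and $\mu=k+3$.
Divide this cycle into $k$ consecutive pairs, in one of two ways.
Then group the pairs into blocks of one pair or two adjacent pairs.
Match a block of one pair by its edge, and a block $v_i,\dots,v_{i+3}$ by
$v_iv_{i+2}$ and $v_{i+1}v_{i+3}$.
This gives $2L_k$ distinct perfect matchings, where $L_3=4$, $L_4=7$ and
$L_k=L_{k-1}+L_{k-2}$. By induction $2L_k\ge2^{(k+3)/2}$.

If $h=1$, then $n_2+n_5=6$. The boundary cycle of the hole has no chord, by
the last statement of Lemma~\ref{lem:types}. So a vertex of type $2$ has one
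neighbor of type $5$, and a vertex of type $3$ has two.
Consider the 5-cycle formed by the neighbors of a vertex $x$ of type $5$.
At most one of its vertices has type $2$. Its vertices of types $2$ and $3$
form arcs, each with two ends of type $3$ and with any interior vertex of
type $2$. There is no room for two such arcs.
Hence $x$ has either no neighbor on the hole, or exactly two neighbors of
type $3$ and at most one of type $2$.
It follows that $n_2\le n_5$, and that exactly $n_3$ vertices of type $5$ have
a neighbor on the hole. Since $n=6+n_3$, the number $n_3$ is even.

Suppose that $n_2=0$. Then $n_3\in\{4,6\}$, and the six vertices of type $5$
induce a graph $I$ with $n_3$ vertices of degree three and $6-n_3$ of degree
five. If $n_3=6$, then $I$ is cubic and outerplanar, which is impossible.
If $n_3=4$, let $x,y$ have degree five in $I$. On the 5-cycle around $x$, a
vertex at distance two from $y$ has degree at least four in $I$, which is also
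impossible.

Thus $n_2\ge1$ and $n_5\le5$, so every vertex of type $5$ has a neighbor on
the hole. Hence $n_3=n_5=6-n_2$. Since $n_2\le3$ and $n_3$ is even, $n_2=2$.
The hole is then a hexagon, and its two vertices of type $2$ are opposite by
Lemma~\ref{lem:types}. Place two adjacent vertices in the hole, and join one
to each of the two boundary paths between the vertices of type $2$.
The result is a 5-regular triangulation. So $G$ is the icosahedron with two
adjacent vertices deleted. Here $\mu=8$ and $\Phi(G)=25>2^4$.

\paragraph{Case 2: there are links.}
Every patch has a vertex of type $1$. By \eqref{eq:euler}, it is a disc with
at most three ears, and its ears are its vertices of type $1$.

Suppose that there is only one patch $P$. It has exactly two ears $u,u'$, and
they are joined by the only link. So $h=2$ and
$\Phi(G)=\Phi(P)+\Phi(P-u-u')$. We apply Lemma~\ref{lem:discs}.
If $P=P_{2k}^2$, then $k\ge2$, $\mu=k+1$ and
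$\Phi(G)=F_{k+2}\ge2^{(k+1)/2}$.
If $P=R_8$, then $\mu=6$ and $\Phi(G)=10$.
If $P=R_{10}$, then $\mu=8$ and $\Phi(G)=20$.

Now suppose that there are $N\ge2$ patches. At least two links leave each
patch. If exactly two links $uv,u'v'$ leave a patch $P$, with $u,u'\in V(P)$,
then $G-v-v'$ or $G-u-v'$ has an odd component, according as $|V(P)|$ is odd
or even. This contradicts Lemma~\ref{lem:bicritical}.
So every patch has three ears, and all three of their links leave it.
By Lemma~\ref{lem:discs}, every patch is a triangle or a copy of $T$.
Let $b$ be the number of copies of $T$. Contracting the patches gives a
connected cubic plane multigraph of order $N$ whose faces are the holes.
Hence $h=N/2+2$, $n=3N+3b$ and $\mu=N/2+3b/2+3$.

We count as in Fisher's correspondence~\cite{Fisher1966}.
A set of links is the set of links of some perfect matching exactly when it
meets each triangle an odd number of times and each copy of $T$ an even number
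of times. It then extends in $2^b$ ways, since both $T$ and $T$ with two ears
deleted have two perfect matchings. The sets of links with these parities form
a coset of the cycle space of the cubic multigraph, which has dimension
$N/2+1$. Hence $\Phi(G)=2^{N/2+1+b}\ge2^{\mu/2}$, because $N\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:five}]
Draw each component $H$ of $G$ in the plane. It is simple, so we may mark it
with no holes. Then $\rho(H)=D(H)$, and Proposition~\ref{pro:marked} gives
$\Phi(H)\ge2^{(|V(H)|-2D(H)+14)/4}$. Multiplying over the components proves
the theorem. The corollary is the case $D(G)=0$.
\end{proof}

\section{Triangulations with few perfect matchings}\label{sec:sharp}

\subsection{The construction}

Put $k=a+b+c$. Let $H_1,\dots,H_k$ consist of $a$ copies of $K_2$, $b$ copies
of $T$ and $c$ copies of $R_{10}$. Divide the outer boundary walk of each
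$H_i$ into four paths, each starting where the previous one ends.
\begin{itemize}
\item For $K_2=xy$, take $x$, $xy$, $y$ and $yx$.
\item For $T$ with ears $x,y,y'$, take $x$ and the boundary paths of length
two from $x$ to $y$, from $y$ to $y'$, and from $y'$ to $x$.
\item For $R_{10}$ with ears $x,y$, take $x$, one boundary path from $x$ to
$y$, then $y$, and the other boundary path.
\end{itemize}

Start with the bipyramid with apexes $p,q$ over the cycle
$z_1z_2\cdots z_{2k+2}$. For $1\le i\le k$, delete the edge $z_{2i-1}z_{2i}$
and draw $H_i$ in the resulting quadrilateral. Join all vertices of its four
paths to $p$, $z_{2i}$, $q$ and $z_{2i-1}$, respectively.
Finally, consider the six faces incident with the edges of the path
$z_{2k}z_{2k+1}z_{2k+2}z_1$. Into each of them draw an icosahedron, with its
outer triangle identified with the boundary of the face. This adds nine
vertices in each of the six faces. Call the resulting graph $G$.

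\subsection{Proof of Theorem~\ref{thm:sharp}}

\begin{proof}
The graph $G$ is a simple triangulation of order
$58+\sum_i(|V(H_i)|+2)=58+4a+8b+12c$.
Both vertices of each $K_2$, and the ears $y,y'$ of each $T$, have degree
four. All other vertices have degree at least five. So $D(G)=2a+2b$.

Put $S=\{p,q,z_{2k},z_{2k+1},z_{2k+2},z_1\}$. The components of $G-S$ are six
graphs of order nine and one even graph $J$, which contains all the $H_i$.
So $S$ is a barrier, and $\Phi(G)=C\,\Phi(J)$ with $C=\Phi(G-J)$.
The graph $G-J$ does not depend on $a,b,c$.
Each component of order nine becomes matchable when any one of its three
neighbors is added, and the six faces can be assigned six distinct incident
vertices. Hence $C>0$.

For $1\le i<k$, the edge $z_{2i}z_{2i+1}$ is a bridge of $J$ with an odd
number of vertices on each side, so every perfect matching of $J$ uses it.
Therefore $\Phi(J)=\prod_i\Phi(H_i)=2^b10^c$.
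\end{proof}

\section{Planar 3-connected graphs of girth five}\label{sec:girth}

\subsection{The construction}

Let $\Gamma$ be the dodecahedron, let $z$ be a vertex with neighbors
$z_1,z_2,z_3$, and put $Q=\Gamma-\{z,z_1,z_2,z_3\}$.
The graph $Q$ has order $16$. It consists of three disjoint pentagons, joined
in a ring by three edges, and one vertex with a neighbor on each pentagon.
This vertex can be matched in three ways, and each choice extends in two ways,
so $\Phi(Q)=6$. Also $\Phi(\Gamma-z-z_i)=12$.
To \emph{cap} three vertices on a common face is to draw a copy of $\Gamma-z$
in that face and identify $z_1,z_2,z_3$ with them.

We start from the Herschel graph, which is planar and 3-connected.
It is bipartite, with parts $X=\{p,q,x_1,x_2,x_3\}$ and $\{y_1,\dots,y_6\}$.
The neighborhoods of $y_1,\dots,y_6$ are, in order,
\[
\{p,x_1,x_2\},\ \{p,x_1,x_3\},\ \{q,x_2,x_3\},\
\{p,x_2,x_3\},\ \{q,x_1,x_3\},\ \{q,x_1,x_2\}.
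\]
Deleting $y_6$ gives the ten-vertex base graph of~\cite{Goedgebeur2026}.
We remove its 4-cycles with dodecahedra, following an idea of~\cite{Dai2026}.

For $j=1,2,3$, delete all edges at $y_j$ except $y_1x_1$, $y_2x_1$ and $y_3q$,
respectively. Then cap $y_j$ together with the two neighbors it has lost.
Next fix $m\ge3$, delete $y_6$, and put $(v_1,v_2,v_3)=(q,x_2,x_1)$.
For $i=4,\dots,m$ in turn, add new vertices $u_i,v_i$ and the edges
$u_iv_{i-3}$, $u_iv_{i-2}$ and $u_iv_i$. At each step this can be done so that
$v_{i-2},v_{i-1},v_i$ lie on a common face. Finally, cap $v_{m-2},v_{m-1},v_m$.
The resulting plane graph $G$ has order $74+2(m-3)$.

\subsection{Proof of Theorem~\ref{thm:girth}}

\begin{proof}
We check the girth, the connectivity and the number of perfect matchings.

\begin{Cla}
The graph $G$ has girth five.
\end{Cla}

Deleting the four copies of $Q$ leaves a bipartite graph. It has no 4-cycle,
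because no two of $y_4,y_5,u_4,\dots,u_m$ have two common neighbors.
Each capped triple is independent in $G$, and $z_1,z_2,z_3$ are at mutual
distance three in $\Gamma-z$. So a cycle that meets a copy of $Q$ either lies
in a copy of $\Gamma-z$ or has length at least $3+2$. Also, $Q$ contains a
pentagon.

\begin{Cla}
The graph $G$ is 3-connected.
\end{Cla}

Say that a connected graph $J$ is \emph{linked} to a set $Y$ of three further
vertices if, after the deletion of any at most two vertices, every remaining
vertex of $J$ still has a path through $J$ to $Y$.
Replacing a vertex $y$ of degree three in a 3-connected graph $H$ by a graph
$J$ linked to its neighborhood preserves 3-connectivity.
Indeed, delete at most two vertices. If none lies in $J$, contract $J$ and use
the 3-connectivity of $H$. Otherwise, what remains of $H-y$ is connected, and
every remaining vertex of $J$ has a path to it.

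The graph $Q$ is linked to $\{z_1,z_2,z_3\}$, since $\Gamma$ is 3-connected.
Suppose that $J$ is linked to $\{a,b,c\}$ and that $a$ has at least two
neighbors in $J$. Add a new path $aa'$, or a new path $aua'$ together with the
edge $ub$. We claim that $J$ together with $a$, and with $u$ if it is present,
is linked to $\{a',b,c\}$. A vertex of $J$ has three paths to $a,b,c$ that
share only their first vertex, and the first of them extends to $a'$.
For $a$, either a neighbor in $J$ or the new path survives the deletion.
For $u$, one of its three neighbors survives. This proves the assertion.

The first operation handles the graphs that replace $y_1,y_2,y_3$.
The second, applied with $(a,b,c,a')=(v_i,v_{i-2},v_{i-1},v_{i-3})$ for
$i=m,m-1,\dots,4$, handles the graph that replaces $y_6$.
So $G$ arises from the Herschel graph by four replacements that preserve
3-connectivity.

\medskip
The graph $G-X$ has five odd components $K_1,\dots,K_5$, with $y_j\in V(K_j)$,
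and one even component $J$. So $X$ is a barrier and
$\Phi(G)=\Phi(G-J)\Phi(J)$. In $J$, the edges $u_4v_4,\dots,u_mv_m$ are forced
in this order, so $\Phi(J)=\Phi(Q)=6$.
The number $\Phi(G-J)$ is the permanent of the matrix whose $(j,x)$ entry
counts the perfect matchings of the subgraph induced by $V(K_j)\cup\{x\}$.
With the columns in the order $p,q,x_1,x_2,x_3$,
\[
\Phi(G-J)=\operatorname{per}
\begin{pmatrix}
12&0&6&12&0\\
12&0&6&0&12\\
0&6&0&12&12\\
1&0&0&1&1\\
0&1&1&0&1
\end{pmatrix}
=6^3(18+24),
\]
by expansion along the second column. Hence $\Phi(G)=42\cdot6^4=54432$.
\end{proof}

\end{document}
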